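\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ci}{\mathrm{i}}
\newcommand{\cmap}{\mathbf{c}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Trat}{T_{\mathrm{rat}}}
\newcommand{\rDL}{r_{\mathrm{DL}}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\rank}{rank}
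\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Generic Angle-Rigidity of Planar Frameworks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take generic points in the plane and prescribe some of the angles between the lines that they span. Dewar, Grasegger, Nixon, Rosen, Sims, Sitharam and Urizar encoded such a system as an edge-colored graph. They characterized minimal rigidity when there are two colors, and conjectured a characterization by transversals for any number of colors.

We prove their conjecture. We deduce that the algebraic matroid of angles is the Dilworth truncation of the generic 2-dimensional rigidity matroid, and that independence and rigidity of angle systems can be decided in deterministic polynomial time. We then extend the characterization to arbitrary systems of angles, distances and directions.
\end{abstract}

\section{Introduction}

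Let $p=(p_v)_{v\in V}$ be a generic configuration of points in the plane. By the theorem of Pollaczek-Geiringer \cite{PG} and Laman \cite{Laman}, the lengths of a set $E$ of edges are independent exactly when $|F|\le 2|V(F)|-3$ for all non-empty $F\subseteq E$. We write $\mathcal R_2$ for the resulting \emph{rigidity matroid} and $r_2$ for its rank function.

This paper answers the corresponding question for angles. Let $A$ be a set of pairs of edges, each pair standing for the angle between two lines, and let $E(A)$ be the set of edges that occur in these pairs. We show that the angles in $A$ are independent if and only if
\[
 |B|\le r_2(E(B))-1\qquad\text{for every non-empty } B\subseteq A .
\]

We work in the setting of Dewar, Grasegger, Nixon, Rosen, Sims, Sitharam and Urizar \cite{DGN}, in which two edges receive the same color when a chain of prescribed angles links them. They proved that a minimally angle-rigid colored graph has the following property: for each color, one can delete one edge of every other color so as to leave a minimally rigid graph \cite[Theorem 3.5]{DGN}. They conjectured the converse \cite[Conjecture 3.6]{DGN} and proved it for two colors \cite[Theorem 4.4]{DGN}.

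Our main results are Theorem~\ref{thm:conj}, which proves this conjecture in full, Theorem~\ref{thm:alg}, which identifies the matroid of angles, and Theorem~\ref{thm:mixed}, which allows distances to be prescribed along with the angles. We also obtain a polynomial-time algorithm (Corollary~\ref{cor:algo}) and a sharp connectivity condition for angle-rigidity (Theorem~\ref{thm:conn}).

\subsection{Earlier work on angles}

Servatius and Whiteley \cite{SW} characterized independent systems of directions and lengths, and observed that the natural count $|B|\le 2|V(E(B))|-4$ does not suffice for angles. Eren, Whiteley, Morse, Belhumeur and Anderson \cite{EWM} studied inductive constructions of angle systems. As reported in \cite[Section 1.1]{DGN}, they conjectured that independence of angles cannot be tested in polynomial time. Corollary~\ref{cor:algo} disproves this for generic points.

The two-color theorem of \cite{DGN} is also proved inductively, by adding vertices of degree two and three. With more colors a minimally angle-rigid graph may have no such vertex (Example~\ref{ex:k44}), and our proof uses no inductive construction.

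In the formation control literature, Huang, Jing, Zhao and Song \cite{HJZS} recently showed that Laman graphs characterize minimal global angle rigidity. In their model every angle between adjacent edges is measured, so a connected graph has only one color.

\subsection{Related results and methods}

Two nearby problems have answers of a similar form: point-line frameworks with generic point-line distances, treated by Jackson and Owen \cite{JO}, and frameworks in which the edges of each color change length by a common additive amount, treated by Schulze, Serocold and Theran \cite{SST}. As explained in \cite[Section 1.2]{DGN}, neither result covers angle systems. The angle-rigidity matrix also describes edges that change length by a common \emph{factor}, so our results settle that variant of \cite{SST} in the plane.

Algebraically, we determine the matroid of a particular Hadamard product of three linear spaces. Bernstein \cite{Bernstein} solved the case of two factors. Antolini, Dewar and Tanigawa \cite{ADT} reproved his theorem by the method of Lov\'asz and Yemini \cite{LY}, and showed that its natural extensions to three factors are false in general.

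We borrow an idea from the formula of Draisma, Rau and Yuen \cite{DRY} for the dimension of an amoeba: the logarithmic tangent directions along a fiber span a rational subspace, and the corresponding torus preserves the image. Lemmas~\ref{lem:residue} and~\ref{lem:curve}, and the first step of Lemma~\ref{lem:levels}, are versions of this idea. The main new step is Proposition~\ref{prop:split}. There we follow a complex motion to infinity while applying a degenerating linear map to the plane, and conclude that the constraint system is a direct sum.

\subsection{Outline}

Section~\ref{sec:basic} recalls the angle-rigidity matrix and rewrites it in complex coordinates. In Section~\ref{sec:main} we prove the conjecture and derive a rank formula. Section~\ref{sec:alg} treats the algebraic matroid and the algorithm. In Section~\ref{sec:mixed} we add distances and directions.

\section{Basic definitions}\label{sec:basic}

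A \emph{colored graph} $(G,\cmap)$ is a simple graph $G=(V,E)$ with $E\neq\emptyset$, together with a surjective map $\cmap\colon E\to C$. It represents the system that fixes the angle between any two edges of the same color. For $F\subseteq E$ we write $V(F)$ for the set of end-vertices and $\chi(F)$ for the number of colors of the edges in $F$. A realization $p\colon V\to\RR^2$ is \emph{generic} if its coordinates are algebraically independent over $\QQ$. We fix a generic $p$, orient each edge arbitrarily, and put $P_{vw}=p_v-p_w$.

\subsection{Angle-rigid colored graphs}

The \emph{angle-rigidity matrix} $R(G,\cmap,p)$ of \cite{DGN} is the matrix of the linear map
\[
 (\RR^2)^V\times\RR^C\to\RR^E,\qquad
 (u,\lambda)\mapsto\bigl(P_{vw}\cdot(u_v-u_w)-\lambda_{\cmap(vw)}\|P_{vw}\|^2\bigr)_{vw\in E}.
\]
Its first $2|V|$ columns form the usual rigidity matrix. Let $r_\cmap(F)$ be the rank of the rows indexed by $F\subseteq E$.

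\begin{definition}
The colored graph $(G,\cmap)$ is \emph{independent} if $r_\cmap(E)=|E|$, and \emph{angle-rigid} if $r_\cmap(E)=2|V|+|C|-4$. It is \emph{minimally angle-rigid} if it has both properties.
\end{definition}

By \cite[Theorem 2.12]{DGN} and the constant rank theorem, angle-rigidity means that every realization near $p$ with the same prescribed angles is similar to $p$.

\begin{remark}
This is the notion of minimality used in the theorems and tables of \cite{DGN}. It permits color classes with a single edge, although such an edge constrains nothing. If one instead requires that deleting any edge destroys rigidity, the only change is that these classes are excluded.
\end{remark}

We will use the matroid partition theorem.

\begin{theorem}[Edmonds and Fulkerson \cite{EF}]\label{thm:union}
Let two matroids on $E$ have rank functions $r$ and $r'$. Then $E$ can be partitioned into an independent set of the first and an independent set of the second if and only if $|F|\le r(F)+r'(F)$ for all $F\subseteq E$. Given independence oracles, this can be decided in polynomial time.
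\end{theorem}

\subsection{Complex coordinates and genericity}

Products, quotients and inverses of vectors in $\CC^E$ are taken coordinatewise. We write $\one_U$ for the indicator vector of $U\subseteq E$, and $\one=\one_E$. For a subspace $K\subseteq\CC^E$ let $K^\circ=K\cap(\CC^*)^E$. Orthogonality refers to the standard bilinear form. Define
\[
 L=\bigl\{(\zeta_v-\zeta_w)_{vw\in E}:\zeta\in\CC^V\bigr\},\qquad
 W=\operatorname{span}_\CC\bigl\{\one_{\cmap^{-1}(j)}:j\in C\bigr\}.
\]
Write $P_e=(P^1_e,P^2_e)$. As in \cite{CGG} and \cite[Section 5]{DGN}, we pass to the vectors
\[
 x=P^1+\ci P^2\in L^\circ,\qquad y=P^1-\ci P^2\in L^\circ .
\]
The $2|V|$ numbers $p_v^1\pm\ci p_v^2$ are algebraically independent over $\QQ$. Hence:
\begin{equation}\label{eq:G}
 \text{a Laurent polynomial over $\QQ$ that vanishes at $(x,y)$ vanishes on $L^\circ\times L^\circ$.}\tag{G}
\end{equation}
In particular, a matrix of such polynomials attains its maximum rank on $L^\circ\times L^\circ$ at $(x,y)$.

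The complex column space of the rigidity matrix is $P^1L+P^2L=xL+yL$, and the color columns span $xyW$. After dividing row $e$ by $x_ey_e$, the column spaces of the rigidity matrix and the angle-rigidity matrix become
\[
 S=x^{-1}L+y^{-1}L\qquad\text{and}\qquad T=S+W .
\]
Since $\one\in S\cap W$, we obtain
\begin{equation}\label{eq:count}
 r_\cmap(E)=r_2(E)+|C|-\dim(S\cap W)\le r_2(E)+|C|-1 .
\end{equation}
All of this applies equally to the colored subgraph formed by any non-empty set of edges.

\section{A sufficient condition for minimal angle-rigidity}\label{sec:main}

In this section we show that the inequality in \eqref{eq:count} can be strict only when the system is a direct sum. The conjecture then follows by considering circuits.

\subsection{Monomials that are constant along a motion}

The three lemmas here are stated so that they can be used again in Section~\ref{sec:mixed}. For any subspace $T\subseteq\CC^E$, let $\Trat$ be the complex span of $T\cap\ZZ^E$, and let
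\[
 Q(T)=\{q\in\ZZ^E: q\perp\Trat\}.
\]
Since $\Trat$ has a rational basis, $Q(T)^\perp=\Trat$. For $q\in Q(T)$ and $z\in(\CC^*)^E$ we write $z^q=\prod_e z_e^{q_e}$.

Throughout, $\Gamma$ denotes a smooth irreducible complex projective curve. If $f=(f_e)_{e\in E}$ is a tuple of non-zero rational functions on $\Gamma$, then $\ord_o f\in\ZZ^E$ is the vector of their orders at $o\in\Gamma$, and $f'$ is the derivative in a local coordinate.

\begin{lemma}\label{lem:residue}
Let $T\subseteq\CC^E$ be a subspace, and suppose that $f'/f\in T$ throughout some disc in $\Gamma$. Then $\ord_o f\in\Trat$ for every $o\in\Gamma$, and $f^q$ is constant for every $q\in Q(T)$.
\end{lemma}

\begin{proof}
Let $\omega\in T^\perp$. The meromorphic form $\sum_e\omega_e\,\mathrm df_e/f_e$ vanishes on a disc, so it is zero. Its residue at $o$ is $\omega\cdot\ord_o f$. Thus the integer vector $\ord_o f$ lies in $T$, and hence in $\Trat$. For $q\in Q(T)$ it follows that $f^q$ has neither zeros nor poles.
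\end{proof}

Next we turn an infinitesimal motion into an algebraic one. Let $\sigma\in\{\pm1\}^E$, and let $\Lambda\subseteq(\CC^*)^E$ be a subtorus with tangent space $W$ at $\one$. Write $\eta^{[\sigma]}$ for the vector $(\eta_e^{\sigma_e})_{e\in E}$, and define
\begin{equation}\label{eq:Phi}
 \Phi\colon L^\circ\times L^\circ\times\Lambda\to(\CC^*)^E,\qquad
 \Phi(\xi,\eta,\lambda)=\xi\,\eta^{[\sigma]}/\lambda .
\end{equation}
The differential of $\Phi$, divided by the value of $\Phi$, sends $(\dot\xi,\dot\eta,\dot\lambda)$ to $\dot\xi/\xi+\sigma\dot\eta/\eta-\dot\lambda/\lambda$. Its image is
\[
 T(\xi,\eta)=\xi^{-1}L+\sigma\eta^{-1}L+W .
\]
For a colored graph we take $\sigma=-\one$ and $\Lambda=W^\circ$, so that $T(x,y)=S+W$.

\begin{lemma}\label{lem:curve}
Put $T=T(x,y)$ and $\theta=xy^{[\sigma]}$. Suppose that $(x^{-1}L+\sigma y^{-1}L)\cap W$ contains a vector $h$ with $h_e\ne h_f$ for two edges $e,f$. Then there are a curve $\Gamma$ and a rational map $(\xi,\eta,\lambda)$ from $\Gamma$ to $L^\circ\times L^\circ\times\Lambda$ such that:
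\begin{enumerate}[(i)]
 \item $\Phi(\xi,\eta,\lambda)=\theta$;
 \item $\lambda_e/\lambda_f$ is not constant;
 \item $\xi^q=x^q$ and $\eta^{\sigma q}=y^{\sigma q}$ for every $q\in Q(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:G}, the differential of $\Phi$ has maximum rank at $(x,y,\one)$. Near this point, $\Phi$ is therefore a submersion onto a complex submanifold. This has two consequences. First, the fiber $\Phi^{-1}(\theta)$ is smooth at $(x,y,\one)$, with tangent space the kernel of the differential. Second, $T(\xi,\eta)=T$ at all nearby points of the fiber, because $\theta\,T(\xi,\eta)$ is the tangent space of the submanifold at $\theta$.

Write $h=\dot\xi/x+\sigma\dot\eta/y$ with $\dot\xi,\dot\eta\in L$. Then $(\dot\xi,\dot\eta,h)$ is tangent to the fiber, and the derivative of $\lambda_e/\lambda_f$ in this direction is $h_e-h_f\neq0$. So the irreducible component of the fiber through $(x,y,\one)$ contains a point with $\lambda_e\ne\lambda_f$. Any two points of an irreducible variety lie on an irreducible curve in it \cite[\S6]{Mumford}. Join our two points by such a curve, and let $\Gamma$ be its smooth projective model. This gives (i) and (ii).

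Near a point of $\Gamma$ lying over $(x,y,\one)$, both $\xi'/\xi$ and $\sigma\eta'/\eta$ belong to $T(\xi,\eta)=T$. Lemma~\ref{lem:residue}, applied to $\xi$ and to $\eta^{[\sigma]}$, gives (iii).
\end{proof}

\begin{lemma}\label{lem:limit}
Let $T\subseteq\CC^E$ be a subspace and let $U\subseteq E$. Suppose that there are points $z(t)\in L^\circ$, defined for small $t>0$, such that
\begin{equation}\label{eq:limit}
 \lim_{t\to0}z(t)^q=(\one_Ux+\one_{E\setminus U}\,y)^q\qquad\text{for all }q\in Q(T).
\end{equation}
Then $\one_Ux^{-1}L\subseteq x^{-1}L+\Trat$ and $\one_Uy^{-1}L\subseteq y^{-1}L+\Trat$.
\end{lemma}

\begin{proof}
Choose a basis $q_1,\dots,q_d$ of $Q(T)$ and put $m(z)=(z^{q_1},\dots,z^{q_d})$. Let $\mathcal V\subseteq\CC^d$ be the Zariski closure of $m(L^\circ)$. It is cut out by polynomials over $\QQ$, and by \eqref{eq:limit} it contains $m(\one_Ux+\one_{E\setminus U}\,y)$. By \eqref{eq:G} it contains $m(\one_U\xi+\one_{E\setminus U}\,\eta)$ for all $\xi,\eta\in L^\circ$. These arguments of $m$ are dense in the linear space
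\[
 K=\one_UL+\one_{E\setminus U}L\supseteq L,
\]
so $m(K^\circ)\subseteq\mathcal V$.

The differential of $m$ at $x$ therefore has rank at most $\dim\mathcal V$ on $K$. By \eqref{eq:G} it has rank exactly $\dim\mathcal V$ on $L$. Hence $K$ and $L$ have the same image under this differential. Its kernel is $xQ(T)^\perp=x\Trat$, so $\one_UL\subseteq K\subseteq L+x\Trat$. The same argument applies at $y$.
\end{proof}

\subsection{Splitting along color classes}

We return to a colored graph $(G,\cmap)$ and the spaces $S$, $W$ and $T=S+W$ of Section~\ref{sec:basic}.

\begin{proposition}\label{prop:split}
If $\dim(S\cap W)>1$, then there is a union $U$ of color classes, with $\emptyset\neq U\ne E$, such that $r_\cmap(E)=r_\cmap(U)+r_\cmap(E\setminus U)$.
\end{proposition}

\begin{proof}
The space $S\cap W$ contains a non-constant vector. Apply Lemma~\ref{lem:curve} with $\sigma=-\one$ and $\Lambda=W^\circ$. We get a curve $\Gamma$ on which some ratio $\lambda_e/\lambda_f$ is non-constant and, with $\theta=x/y$,
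\[
 \xi=\theta\lambda\eta,\qquad \eta^q=y^q\quad\text{for all }q\in Q(T).
\]
Let $o$ be a zero of $\lambda_e/\lambda_f$. Let $\nu$ be the smallest entry of $\ord_o\lambda$, and let $U$ be the set of edges at which it is attained. Then $U$ is a non-empty union of color classes, and $e\notin U$.

Take a local coordinate $t$ centered at $o$, and restrict it to small positive real values. Define
\[
 z(t)=\xi(t)+t^{\nu+1/2}\eta(t)\in L,\qquad
 \mu(t)=\one_U\lambda(t)+t^{\nu+1/2}\one_{E\setminus U}\in W^\circ .
\]
For each edge $g$ we have $z_g=\eta_g(\theta_g\lambda_g+t^{\nu+1/2})$. The order of $\lambda_g$ is $\nu$ if $g\in U$, and is at least $\nu+1$ otherwise. Hence
\begin{equation}\label{eq:ratio}
 \frac{z(t)}{\eta(t)\mu(t)}\longrightarrow\one_U\theta+\one_{E\setminus U}\qquad\text{as }t\to0 .
\end{equation}
In particular $z(t)\in L^\circ$ for small $t$.

Let $q\in Q(T)$. Since $W\subseteq\Trat$, the entries of $q$ sum to zero on every color class, so $\mu(t)^q=1$. Also $\eta(t)^q=y^q$. Thus \eqref{eq:ratio} gives
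\[
 z(t)^q\longrightarrow y^q\,(\one_U\theta+\one_{E\setminus U})^q=(\one_Ux+\one_{E\setminus U}\,y)^q .
\]
By Lemma~\ref{lem:limit}, $\one_US\subseteq S+\Trat\subseteq T$. Moreover $\one_UW\subseteq W$, so $\one_UT\subseteq T$ and $T=\one_UT\oplus\one_{E\setminus U}T$. The two summands have dimensions $r_\cmap(U)$ and $r_\cmap(E\setminus U)$.
\end{proof}

\subsection{The combinatorial characterization}

\begin{theorem}\label{thm:indep}
For a colored graph $(G,\cmap)$, the following statements are equivalent.
\begin{enumerate}[(i)]
 \item $(G,\cmap)$ is independent.
 \item $|F|\le r_2(F)+\chi(F)-1$ for every non-empty $F\subseteq E$.
 \item For each $j\in C$ there is a set $X\subseteq E$, with no edge of color $j$ and at most one edge of every other color, such that $E\setminus X$ is independent in $\mathcal R_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Apply \eqref{eq:count} to the colored subgraph with edge set $F$.

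(ii) $\Rightarrow$ (i): Suppose that the rows of $R(G,\cmap,p)$ are dependent, and let $F$ index a minimal dependent set of rows. For every non-empty proper subset $U$ of $F$ we have
\[
 r_\cmap(U)+r_\cmap(F\setminus U)=|F|>r_\cmap(F).
\]
By Proposition~\ref{prop:split}, equality holds in \eqref{eq:count} for the colored subgraph with edge set $F$. Hence $|F|>r_\cmap(F)=r_2(F)+\chi(F)-1$, and (ii) fails.

(ii) $\Leftrightarrow$ (iii): For fixed $j$, the sets with no edge of color $j$ and at most one edge of every other color are the independent sets of a matroid with rank function $F\mapsto|\cmap(F)\setminus\{j\}|$. By Theorem~\ref{thm:union}, (iii) says that $|F|\le r_2(F)+|\cmap(F)\setminus\{j\}|$ for all $F$ and all $j$. For non-empty $F$, the minimum of the last term over $j$ is $\chi(F)-1$.
\end{proof}

We can now prove \cite[Conjecture 3.6]{DGN}. The forward implication is \cite[Theorem 3.5]{DGN}.

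\begin{theorem}\label{thm:conj}
A colored graph $(G,\cmap)$ is minimally angle-rigid if and only if, for each $j\in C$, there is a set $X$ consisting of exactly one edge of every color other than $j$ such that $G-X$ is minimally rigid.
\end{theorem}

\begin{proof}
If such sets exist, then $(G,\cmap)$ is independent by Theorem~\ref{thm:indep}, and
\[
 |E|=(2|V|-3)+(|C|-1)=2|V|+|C|-4 .
\]
So $(G,\cmap)$ is minimally angle-rigid. Conversely, a minimally angle-rigid graph is independent and has this number of edges. The set $X$ in Theorem~\ref{thm:indep}(iii) satisfies $|X|\le|C|-1$ and $|E\setminus X|\le2|V|-3$, so both bounds are attained.
\end{proof}

\begin{example}\label{ex:k44}
Color $K_{4,4}$ with four colors, one for the star of each vertex on one side. This describes four observers, each measuring the angles between the same four landmarks. Any three colors can be represented by a matching $X$.

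The graph $K_{4,4}-X$ has $13$ edges and is minimally rigid. Indeed, a subgraph with $a$ and $b$ vertices on the two sides can violate the Laman count only if $(a-2)(b-2)>1$. This leaves subgraphs on seven vertices, which have at most $10$ edges, and on eight vertices, which have at most $13$. Hence the colored graph is minimally angle-rigid. It is $4$-regular, so it is not the result of a 0-extension or a 1-extension.
\end{example}

Proposition~\ref{prop:split} also gives the rank of an arbitrary system.

\begin{corollary}\label{cor:rank}
For every colored graph,
\[
 r_\cmap(E)=|C|+\min\sum_i\bigl(r_2(E_i)-1\bigr),
\]
where the minimum is over all partitions of $E$ into non-empty unions $E_i$ of color classes. In particular, $(G,\cmap)$ is angle-rigid if and only if every such sum is at least $2|V|-4$.
\end{corollary}

\begin{proof}
For any such partition, subadditivity and \eqref{eq:count} give
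\[
 r_\cmap(E)\le\sum_ir_\cmap(E_i)\le\sum_i\bigl(r_2(E_i)+\chi(E_i)-1\bigr)=|C|+\sum_i\bigl(r_2(E_i)-1\bigr).
\]
Now start from the partition $\{E\}$, and use Proposition~\ref{prop:split} to split any part for which the inequality in \eqref{eq:count} is strict. When this process stops, both inequalities above are equalities. For the last statement, note that the partition $\{E\}$ has sum at most $2|V|-4$.
\end{proof}

\subsection{Highly connected graphs}

Lov\'asz and Yemini \cite{LY} proved that
\begin{equation}\label{eq:LY}
 r_2(F)=\min\sum_k\bigl(2|V(F_k)|-3\bigr),
\end{equation}
where the minimum is over partitions of $F$ into non-empty sets $F_k$. They deduced that $6$-connected graphs are rigid. Both their counting argument and their extremal example can be adapted to angles.

\begin{theorem}\label{thm:conn}
If $G$ is $16$-connected and every color class has at least two edges, then $(G,\cmap)$ is angle-rigid. The number $16$ cannot be replaced by $15$.
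\end{theorem}

\begin{proof}
Take a partition $\{E_i\}$ as in Corollary~\ref{cor:rank}, and partition each $E_i$ further so as to attain \eqref{eq:LY}. Give a resulting part $F$ weight $1/2$ if it is a single edge, and weight $2|V(F)|-4$ otherwise. The weight is less than $2|V(F)|-3$ by $1/2$ in the first case and by $1$ in the second. Since $|E_i|\ge2$, the parts of $E_i$ have total weight at most $r_2(E_i)-1$. So it suffices to show that the total weight of all parts is at least $2|V|-4$. We may assume that $V(F)\ne V$ for every part $F$.

Call a vertex \emph{shared} if it is incident with at least two parts, and let $s(F)$ be the number of shared vertices in $V(F)$. These vertices separate any unshared vertex of $V(F)$ from $V\setminus V(F)$. Hence $s(F)\ge\min\{|V(F)|,16\}$. We distribute the weight of each part among its vertices. A single edge gives $1/4$ to each end. Any other part $F$ gives $2$ to each unshared vertex and $2-4/s(F)$ to each shared vertex.

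An unshared vertex has degree at least $16$, so its part is not a single edge and it receives $2$. Now let $v$ be shared. For each part $F$ at $v$, let $d_F$ be the minimum of $15$ and the number of edges of $F$ at $v$. Then $F$ gives $v$ at least $1/4$ if $d_F=1$, and at least $2-4/(d_F+1)$ if $d_F\ge2$. In either case this is at least $(3d_F+4)/28$; by concavity, the second case need only be checked for $d_F=2$ and $d_F=15$. There are at least two parts at $v$, and $\sum_Fd_F\ge16$. So $v$ receives at least $(48+8)/28=2$. The total weight is therefore at least $2|V|$.

For sharpness, replace each vertex of $K_{15,15}$ by a copy of $K_{15}$, so that the $225$ original edges become a perfect matching of the $450$ new vertices. Deleting at most $14$ vertices leaves every clique non-empty and destroys at most $14$ matching edges. As $K_{15,15}$ is $15$-edge-connected, the new graph is $15$-connected. Give each clique its own color, and divide the matching into $111$ classes of size two and one of size three. The partition into color classes has sum $30\cdot26+111+2=893$, which is less than $2|V|-4=896$.
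\end{proof}

\section{The algebraic matroid of angles}\label{sec:alg}

We now take the angles themselves as the ground set. Following \cite[Section 5]{DGN}, associate with a pair $\{e,f\}$ of distinct edges the rational function
\[
 \alpha_{ef}=\frac{\xi_e\,\eta_f}{\xi_f\,\eta_e},\qquad(\xi,\eta)\in L\times L .
\]
At $(x,y)$ its value is $\exp(2\ci\varphi)$, where $\varphi$ is the angle from $f$ to $e$. The \emph{algebraic angle-rigidity matroid} $\mathcal A(G)$ is the algebraic matroid of these functions, taken here over a field of characteristic zero.

\begin{theorem}\label{thm:alg}
The rank in $\mathcal A(G)$ of a non-empty set $A$ of pairs of edges is
\[
 \rank A=\min\sum_i\bigl(r_2(E(A_i))-1\bigr),
\]
where the minimum is over all partitions of $A$ into non-empty sets $A_i$. The set $A$ is independent if and only if $|B|\le r_2(E(B))-1$ for every non-empty $B\subseteq A$. That is, $\mathcal A(G)$ is the Dilworth truncation of the rigidity matroid of $G$.
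\end{theorem}

\begin{proof}
We may assume that $E=E(A)$. Regard $A$ as a graph with vertex set $E$, and color $E$ by its connected components. Let $\partial\colon\CC^E\to\CC^A$ send $h$ to $(h_e-h_f)_{\{e,f\}\in A}$, with an order fixed on each pair. Its kernel is $W$. The logarithmic Jacobian of $(\alpha_{ef})_{\{e,f\}\in A}$ at $(x,y)$ is the map $(\dot\xi,\dot\eta)\mapsto\partial(\dot\xi/x-\dot\eta/y)$. By the Jacobian criterion for algebraic independence and \eqref{eq:G},
\begin{equation}\label{eq:translate}
 \rank A=\dim\partial(S)=r_\cmap(E)-|C| .
\end{equation}
For bases, this correspondence is \cite[Theorem 5.6]{DGN}.

By \eqref{eq:translate} and \eqref{eq:count}, every non-empty set $B$ of pairs has rank at most $r_2(E(B))-1$. So $\rank A$ is at most the stated minimum, and independent sets satisfy the stated inequalities. A partition of $E$ into unions $E_i$ of color classes induces a partition of $A$ with $E(A_i)=E_i$. Corollary~\ref{cor:rank} therefore gives the rank formula. Finally, if all the inequalities hold, then the rank formula gives $\rank A\ge|A|$.
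\end{proof}

\subsection{Computational consequences}

\begin{corollary}\label{cor:algo}
For generic points in the plane, the independence, the rank and the rigidity of a set of angles can be determined in deterministic polynomial time.
\end{corollary}

\begin{proof}
With the notation of the last proof, $\rank A\le|E|-|C|\le|A|$. So $A$ is independent exactly when it is a forest on $E$ and the associated colored graph is independent. By Theorem~\ref{thm:indep}(iii), the latter condition amounts to $|C|$ matroid partition problems. Each is solved by Theorem~\ref{thm:union}, with the pebble game \cite{LS} as an independence oracle for $\mathcal R_2$. The greedy algorithm then computes $\rank A$, and the system is rigid exactly when this rank is $2|V|-4$.
\end{proof}

\section{Angles together with distances and directions}\label{sec:mixed}

In computer-aided design, angles usually occur together with lengths. In this section $G=(V,E)$ is a multigraph whose edge set is the disjoint union of a non-empty set $D$ of \emph{angle edges} and a set $N$ of \emph{length edges}. Both $(V,D)$ and $(V,N)$ are simple. Only $D$ is colored, by a surjective map $\cmap\colon D\to C$, and $\chi(F)$ counts the colors on $F\cap D$. We fix the angles within each color class and the length of each edge in $N$.

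Writing $\lambda_j$ for the common angular velocity of the edges of color $j$, and $P^\perp$ for the rotation of $P$ through $90^\circ$, the linearized constraints are
\begin{align*}
 P_{vw}^\perp\cdot(u_v-u_w)-\lambda_{\cmap(vw)}\|P_{vw}\|^2&=0&&(vw\in D),\\
 P_{vw}\cdot(u_v-u_w)&=0&&(vw\in N).
\end{align*}
Let $r_\cmap$ be the rank function on the rows of this system, and call $(G,\cmap)$ \emph{independent} if $r_\cmap(E)=|E|$. If $N\ne\emptyset$, the trivial motions are the infinitesimal isometries, so we call $(G,\cmap)$ \emph{rigid} if $r_\cmap(E)=2|V|+|C|-3$.

Deleting the color columns leaves the direction-length rigidity matrix, whose rank function we denote by $\rDL$. Servatius and Whiteley \cite{SW} proved that a set of edges is independent in this \emph{direction-length matroid} if and only if each non-empty subset $F$ satisfies $|F|\le2|V(F)|-2$, with strict inequality when $F\subseteq D$ or $F\subseteq N$.

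\begin{theorem}\label{thm:mixed}
For $(G,\cmap)$ as above, the following statements are equivalent.
\begin{enumerate}[(i)]
 \item $(G,\cmap)$ is independent.
 \item $|F|\le\rDL(F)+\max\{\chi(F)-1,0\}$ for every $F\subseteq E$.
 \item For each $j\in C$ there is a set $X\subseteq D$, with no edge of color $j$ and at most one edge of every other color, such that $E\setminus X$ is independent in the direction-length matroid.
\end{enumerate}
Consequently, independence, rank and rigidity can be determined in deterministic polynomial time.
\end{theorem}

Define $L$, $x$ and $y$ as before. Let $W$ be spanned by the indicator vectors of the color classes, and let $\Lambda$ be the torus of vectors that are constant on each color class and equal to $1$ on $N$. Put $\sigma=\one_N-\one_D$ and $\theta=xy^{[\sigma]}$, and let $\Phi$ be the map \eqref{eq:Phi}.

If $\dot x,\dot y\in L$ are formed from $u\in(\CC^2)^V$ in the same way as $x,y$ are formed from $p$, then for $e=vw$ we have
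\[
 2P_e\cdot(u_v-u_w)=y_e\dot x_e+x_e\dot y_e,\qquad
 2\ci P_e^\perp\cdot(u_v-u_w)=y_e\dot x_e-x_e\dot y_e .
\]
After scaling the rows, the column spaces without and with the color columns are therefore
\[
 S=x^{-1}L+\sigma y^{-1}L\qquad\text{and}\qquad T=S+W=T(x,y).
\]
Since $\one,\sigma\in S$, we have $\one_D\in S\cap W$, and so
\begin{equation}\label{eq:count2}
 r_\cmap(E)=\rDL(E)+|C|-\dim(S\cap W)\le\rDL(E)+|C|-1 .
\end{equation}

Along a motion, a length edge fixes the product $\xi_e\eta_e$, whereas the proof of Proposition~\ref{prop:split} relied on the quotient $\xi_e/\eta_e$. The next two lemmas deal with this by showing that the monomials in question factor.

\begin{lemma}\label{lem:types}
We have $\sigma\Trat=\Trat$. Hence $\Trat$ is closed under multiplication by $\one_D$ and by $\one_N$.
\end{lemma}

\begin{proof}
Let $\rho\in T\cap\ZZ^E$. The pair $(y,x)$ also satisfies \eqref{eq:G}. So each of $T(\xi,\eta)$ and $\CC\rho+T(\xi,\eta)$ has the same dimension at $(y,x)$ as at $(x,y)$. Therefore $\rho\in T(y,x)=\sigma T$, which gives $\sigma\rho\in T\cap\ZZ^E$.
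\end{proof}

\begin{lemma}\label{lem:levels}
Let $(\xi,\eta,\lambda)$ be a rational map from a curve $\Gamma$ to $\Phi^{-1}(\theta)$, and let $o\in\Gamma$. For $k\in\ZZ$ put $N_k=\{e\in N:\ord_o\xi_e=k\}$. Then $\one_{N_k}\Trat\subseteq\Trat$.
\end{lemma}

\begin{proof}
Fix $\rho\in T\cap\ZZ^E$. We must show that $\one_{N_k}\rho\in\Trat$. For a scalar $s\in\CC^*$ and $a\in\ZZ^E$, write $s^a$ for the vector $(s^{a_e})_{e\in E}$.

\smallskip\noindent\emph{Step 1: the image of $\Phi$.}
Let $\cH$ be the Zariski closure of the image of $\Phi$ in $(\CC^*)^E$. It is irreducible, $\Lambda$-invariant and defined over $\QQ$, and it has dimension $\dim T$. By \eqref{eq:G},
\begin{equation}\label{eq:star}
 \text{$\theta$ lies in no proper closed $\Lambda$-invariant subset of $\cH$ defined over $\QQ$,}
\end{equation}
because such a subset containing $\theta$ would contain the whole image of $\Phi$. In particular $\theta$ is a smooth point of $\cH$, with tangent space $\theta T$.

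The differential of the map $s^\rho\Phi$ on $\CC^*\times L^\circ\times L^\circ\times\Lambda$ has maximum rank $\dim(\CC\rho+T)=\dim T$, again by \eqref{eq:G}. The closure of its image is irreducible and contains $\cH$, so it equals $\cH$. Thus multiplication by $s^\rho$ preserves $\cH$. For every $s\in\CC^*$, the point $s^\rho\theta$ is therefore a smooth point of $\cH$, with tangent space $s^\rho\theta T$.

\smallskip\noindent\emph{Step 2: passing to leading terms.}
For $a\in\ZZ^E$ define
\[
 L_a=\bigoplus_{n\in\ZZ}\one_{\{a=n\}}\cdot\{\ell\in L:\ell_e=0\text{ whenever }a_e>n\}.
\]
This is the usual initial degeneration of a linear space; compare \cite{AK}. It is defined over $\QQ$, and it is closed under multiplication by each $\one_{\{a=n\}}$. Suppose that $\ell(t)=\sum_nt^n\ell_n$ is a Laurent series with coefficients in $L$, and that $t^{-a}\ell(t)$ has no pole at $0$. Then $\ell_n$ vanishes wherever $a_e>n$, so the value of $t^{-a}\ell(t)$ at $0$ is $\sum_n\one_{\{a=n\}}\ell_n\in L_a$. Conversely, every point of $L_a$ arises in this way from a Laurent polynomial.

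Put $a=\ord_o\xi$ and $b=\ord_o\eta$. Then $a+\sigma b=\ord_o\lambda\in W$; in particular $b=-a$ on $N$. Let $\Phi_0$ be the map on $L_a^\circ\times L_b^\circ\times\Lambda$ given by the formula in \eqref{eq:Phi}, and let $I$ be its image. The leading coefficients of $\xi,\eta,\lambda$ at $o$ show that $\theta\in I$.

We also have $I\subseteq\cH$. Indeed, given $(x_0,y_0,\lambda_0)$ in the domain of $\Phi_0$, choose $\ell(t),\hat\ell(t)\in L$ with $t^{-a}\ell(t)\to x_0$ and $t^{-b}\hat\ell(t)\to y_0$. Then
\[
 \Phi_0(x_0,y_0,\lambda_0)=\lim_{t\to0}\Phi\bigl(\ell(t),\hat\ell(t),t^{a+\sigma b}\lambda_0\bigr).
\]
The set $I$ is constructible, $\Lambda$-invariant and defined over $\QQ$. Applying \eqref{eq:star} to its closure shows that $I$ is dense in $\cH$. Applying \eqref{eq:star} to the closure of $\cH\setminus I$ then shows that $I$ contains a Zariski neighborhood of $\theta$ in $\cH$. Hence $s^\rho\theta\in I$ for all but finitely many $s$.

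\smallskip\noindent\emph{Step 3: a second curve.}
By Step 2, the variety of solutions $(s,\tilde\xi,\tilde\eta,\tilde\lambda)$ of
\begin{equation}\label{eq:second}
 \Phi_0(\tilde\xi,\tilde\eta,\tilde\lambda)=s^\rho\theta
\end{equation}
contains an irreducible curve on which $s$ is not constant. Let $\tilde\Gamma$ be its smooth projective model, and let $\tilde o\in\tilde\Gamma$ be a zero of $s$. The differential of $\Phi_0$ takes values in the tangent space of $\cH$. By Step 1, every solution of \eqref{eq:second} therefore satisfies
\[
 \tilde\xi^{-1}L_a+\sigma\tilde\eta^{-1}L_b\subseteq T .
\]
Along $\tilde\Gamma$ we have $\one_{\{a=k\}}\tilde\xi'\in L_a$, and so $\one_{\{a=k\}}\tilde\xi'/\tilde\xi\in T$. Apply Lemma~\ref{lem:residue} to the tuple that agrees with $\tilde\xi$ on $\{a=k\}$ and equals $1$ elsewhere, and treat $\tilde\eta^{[\sigma]}$ on $\{b=-k\}$ in the same way. This gives
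\[
 \one_{\{a=k\}}\ord_{\tilde o}\tilde\xi\in\Trat,\qquad
 \one_{\{b=-k\}}\,\sigma\ord_{\tilde o}\tilde\eta\in\Trat .
\]
Add these vectors and multiply by $\one_N$. By Lemma~\ref{lem:types}, the result lies in $\Trat$. Both $\{a=k\}$ and $\{b=-k\}$ meet $N$ in $N_k$, and on $N$ equation \eqref{eq:second} reads $\tilde\xi\tilde\eta=s^\rho\theta$. So the result is $(\ord_{\tilde o}s)\one_{N_k}\rho$. Since $\ord_{\tilde o}s\ne0$, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:split2}
If $\dim(S\cap W)>1$, then there is a set $U$ with $\emptyset\ne U\subsetneq E$ such that $r_\cmap(E)=r_\cmap(U)+r_\cmap(E\setminus U)$.
\end{proposition}

\begin{proof}
Some vector in $S\cap W$ takes different values on two edges $e,f\in D$. Take the curve given by Lemma~\ref{lem:curve}. By Lemma~\ref{lem:types} we have $\sigma Q(T)=Q(T)$, so $\xi^q=x^q$ and $\eta^q=y^q$ for all $q\in Q(T)$. Let $o$ be a zero of $\lambda_e/\lambda_f$, let $\nu$ be the smallest entry of $\ord_o\lambda$ on $D$, and put
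\[
 U=\{g\in E:\ord_o(\xi_g/\eta_g)\le\nu\}.
\]
On $D$ we have $\xi/\eta=\theta\lambda$, so $U\cap D$ is a non-empty union of color classes that does not contain $e$. On $N$ we have $\ord_o(\xi/\eta)=2\ord_o\xi$, so $U\cap N$ is a union of sets $N_k$. By Lemmas~\ref{lem:types} and~\ref{lem:levels}, $\Trat$ is closed under multiplication by the indicator vectors of $D$, $N\cap U$ and $N\setminus U$. The same is then true of $Q(T)$.

As before, take a local coordinate $t$ centered at $o$ and put $z(t)=\xi(t)+t^{\nu+1/2}\eta(t)$. In each coordinate the two terms have different orders, so $z(t)\in L^\circ$ for small $t>0$. We verify \eqref{eq:limit}. It is enough to do so when $q\in Q(T)$ is supported on one of the three sets above.
\begin{itemize}
 \item On $D$, the computation in the proof of Proposition~\ref{prop:split} applies unchanged.
 \item On $N\cap U$ we have $z_g/\xi_g\to1$, so $z^q\to x^q$.
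 \item On $N\setminus U$ we have $z_g/(t^{\nu+1/2}\eta_g)\to1$. The entries of $q$ sum to zero because $\one\in\Trat$, so $z^q\to y^q$.
\end{itemize}
Lemma~\ref{lem:limit} now gives $\one_Ux^{-1}L\subseteq T$ and $\one_U\sigma y^{-1}L\subseteq\sigma y^{-1}L+\sigma\Trat\subseteq T$. Also $\one_UW\subseteq W$. Hence $T=\one_UT\oplus\one_{E\setminus U}T$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Let $\beta(F)$ denote the right-hand side in (ii). If $F\subseteq N$, then $r_\cmap(F)=\beta(F)$. If $F$ meets $D$, then $r_\cmap(F)\le\beta(F)$ by \eqref{eq:count2} applied to $F$. Thus (i) implies (ii).

Conversely, let $F$ be a minimal dependent set. Its rank is not additive over any partition into two non-empty sets. If $F$ meets $D$, then Proposition~\ref{prop:split2} shows that equality holds in \eqref{eq:count2} for $F$. So, whether or not $F$ meets $D$, we have $\beta(F)=r_\cmap(F)<|F|$, and (ii) fails.

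The equivalence of (ii) and (iii) follows from Theorem~\ref{thm:union} as in Theorem~\ref{thm:indep}, since
\[
 \min_{j\in C}|\cmap(F\cap D)\setminus\{j\}|=\max\{\chi(F)-1,0\}.
\]
The counts of Servatius and Whiteley can be checked by pebble games \cite{LS}. So (iii) can be tested in polynomial time, and the greedy algorithm computes the rank.
\end{proof}

\begin{remark}
Theorem~\ref{thm:mixed} also covers prescribed directions. Put all edges of prescribed direction, together with all edges linked to them by chains of prescribed angles, into one color class. Fixing the direction of this class deletes its column from the matrix. Because $\one_D\in S$, the column space is still $T$, and so the rank function on the rows is unchanged.
\end{remark}

\end{document}
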